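\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\fwd}[1]{\overset{{}_{\rightarrow}}{#1}}
\newcommand{\bwd}[1]{\overset{{}_{\leftarrow}}{#1}}
\newcommand{\vr}{\fwd r}
\newcommand{\rv}{\bwd r}
\newcommand{\vs}{\fwd s}
\newcommand{\sv}{\bwd s}
\newcommand{\vt}{\fwd t}
\newcommand{\tv}{\bwd t}
\newcommand{\ve}{\fwd e}
\newcommand{\ev}{\bwd e}
\newcommand{\vS}{\vec S}
\newcommand{\vU}{\vec U}
\newcommand{\vE}{\vec E}
\newcommand{\vF}{\vec F}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Feff}{\mathcal{F}_{\mathrm{eff}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cl}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist[enumerate]{label=\textrm{(\roman*)},font=\normalfont}

\title[Short proofs for trees of tangles and tangle-tree duality]{Short proofs for trees of robust tangles\\ and for the conversion of tangle structure trees}
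\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Von Bergen and Diestel proved a tree-of-tangles theorem for robust $\F$-tangles that need not be profiles, and a theorem that converts irreducible $\F$-trees into $S$-trees over~$\F$ when $\F$ is a set of stars. We give short proofs of both, starting from the definitions.

Our trees of tangles are obtained without structure trees, for all orders at once, and without the assumption that $\F$ is rich or standard. The conversion theorem follows by induction from a two-line lemma on merging stars. The same lemma gives a direct proof of tangle-tree duality for rich sets of stars.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A \emph{tangle structure tree}~\cite{TSTs} is a decision tree for orienting the elements of a separation system~$\vS$. Each of its leaves exhibits either a tangle or a member of the set~$\F$ of configurations that tangles have to avoid. In~\cite{BD}, von Bergen and Diestel use such trees to prove two main results:

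\begin{itemize}\itemsep=2pt
\item a \emph{tree-of-tangles theorem}, by which robust $\F$-tangles can be distinguished optimally by a nested set of separations even if they are not profiles; and
\item a \emph{conversion theorem}, by which an irreducible structure tree without tangles gives rise to an $S$-tree over~$\F$ with the same labels, if $\F$ consists of stars.
\end{itemize}

\noindent
The purpose of this note is to give simpler proofs of both. They rely on no result from \cite{TSTs,BD} or elsewhere.

The first result comes in two versions, for tangles of one order and for tangles of all orders \cite[Theorems 6.2 and~6.10]{BD}. The original proof starts from the existence theorem for structure trees and analyses their `critical' nodes. The second version then requires a sequence of such trees, one for each order, and a pruning argument. We show directly, by looking at their four corners, that two optimal distinguishers cannot cross. This yields both trees of tangles at once, and it does not need the assumptions made in~\cite{BD} that $\F$ is rich and standard. If a thoroughly ordered structure tree is given, its tangle nodes are then easily seen to carry these distinguishers.

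This is a return to a classical method. Robertson and Seymour~\cite{GMX} obtained their tree of tangles for graphs by breaking ties between separations of equal order and showing that the optimal distinguishers, now unique, do not cross. Abstract tree-of-tangles theorems for profiles were proved in~\cite{Profiles}, and with shorter proofs in~\cite{Splinters}. Closest to our argument are the \emph{entanglements} of Carmesin and Kurkofka~\cite{CK}: our Lemma~\ref{lem:corner} adapts the proof of their Lemma~2.1 on graph tangles. What we add is the observation that, for an injective and structurally submodular order function, the method needs nothing from the tangles but consistency and robustness, and shrinks to a few lines.

For the second result, \cite[Theorem~4.4]{BD}, we construct the same $S$-tree as von Bergen and Diestel, but verify it differently. They show that their graph is acyclic by following its labels along paths, count its edges to see that it is connected, and then use its tree structure in a case analysis to identify the star at each node. We instead assign a star to every node of the structure tree, by merging the stars of its two children. This shows that the label of each edge is used by exactly one leaf above it, and all the properties of the $S$-tree can be read off from that. The idea is borrowed from the folklore translation of decision trees into tree-like resolution refutations. Joining two $S$-trees along a pair of inverse separations is also a basic step in the duality proofs of Diestel and Oum~\cite{DO}.

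Sections \ref{sec:basics} and~\ref{sec:trees} contain only terminology. The conversion theorem is proved in Section~\ref{sec:duality}, followed by a direct proof of the duality theorem that is deduced from it in~\cite{BD}. Section~\ref{sec:ToT}, which is independent of Section~\ref{sec:duality}, treats trees of tangles.

\section{Separation systems and tangles}\label{sec:basics}

\noindent
Our terms are those of~\cite{BD}; for background see~\cite{ASS}.%
\footnote{The partial ordering used here and in~\cite{BD} is the reverse of that in~\cite{ASS,DO}.}
All separation systems and trees are finite.

A \emph{separation system} is a poset~$\vS$ with an order-reversing involution $\vs\mapsto\vs{}^*=\sv$. We call $\vs$ and~$\sv$ the \emph{orientations} of the \emph{separation} $s=\{\vs,\sv\}$, and write $S$ for the set of all these~$s$. Either orientation of~$s$ may be given the name~$\vs$. If $\vs=\sv$, then $\vs$ and~$s$ are \emph{degenerate}. If $\vs>\vr$ and $\vs>\rv$ for some $r\in S$, then $\vs$ is \emph{trivial}. Separations with comparable orientations are \emph{nested}, and all other pairs \emph{cross}. A set is \emph{nested} if no two of its elements cross. A \emph{star} is a set $\sigma\subseteq\vS$ of non-degenerate elements such that $\vr\ge\sv$ for all distinct $\vr,\vs\in\sigma$.

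An \emph{orientation} of $S'\subseteq S$ is a set~$\tau$ consisting of one orientation~$\tau(s)$ of each $s\in S'$. A subset of~$\vS$ is \emph{consistent} if it has no elements $\vr,\sv$ with $r\ne s$ and $\vr\le\vs$. The \emph{closure} of a consistent set~$\sigma$ is
\[
\cl{\sigma}:=\sigma\cup\{\,\vs\in\vS : \vr<\vs\text{ for some }\vr\in\sigma\text{ with }r\ne s\,\}.
\]
By these definitions, every consistent orientation~$\tau$ of~$S$ satisfies
\begin{equation}\label{eq:closure}
\sigma\subseteq\tau\ \Rightarrow\ \cl{\sigma}\subseteq\tau .
\end{equation}

Given any set~$\F$, an \emph{$\F$-tangle of~$S$}, or just a \emph{tangle of~$S$}, is a consistent orientation of~$S$ with no subset in~$\F$. The system~$\vS$ is \emph{ordered} if it comes with an \emph{order function} $S\to\R$, written $s\mapsto|s|$. We then put $|\vs|:=|s|$ and $S_k:=\{\,s\in S:|s|<k\,\}$. The tangles \emph{in}~$\vS$ are the tangles of the sets~$S_k$ with $k\in\R$. Such a tangle is \emph{maximal} if it is not a proper subset of another.

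\section{Structure trees}\label{sec:trees}

\noindent
The notions in this section are due to von Bergen and Diestel~\cite{TSTs,BD}. We order the nodes of a rooted tree~$T$ so that the root is least. The maximal nodes are its \emph{leaves}, and $E_v$ denotes the set of edges between a node~$v$ and its children.

A \emph{separation tree} on~$\vS$ is a rooted tree~$T$ with a labelling $\beta\colon E(T)\to\vS$ such that, for each non-leaf~$v$, the set~$E_v$ is mapped bijectively to the set of orientations of some $s_v\in S$, where $s_u\ne s_v$ if $u<v$. Write $\beta_v$ for the set of labels on the path from the root to~$v$. Note that $\beta_v$ contains no orientation of~$s_v$.

Suppose that all the sets~$\beta_v$ are consistent. A leaf~$\ell$ is a \emph{tangle leaf} if $\cl{\beta_\ell}$ is an $\F$-tangle of~$S$, and it is \emph{forbidden} if $\beta_\ell$ has a subset in~$\F$. If each leaf is of one of these two kinds, and $\beta_v$ has no subset in~$\F$ for any non-leaf~$v$, then $(T,\beta)$ is an \emph{$\F$-tangle structure tree} of~$\vS$. Its \emph{tangle nodes} are the non-leaves each of whose children~$w$ has a tangle leaf $\ell\ge w$.

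We need two special kinds of structure tree. An \emph{$\F$-tree} is one that has only forbidden leaves. It is \emph{irreducible} if, for every node~$v$ and every child~$w$ of~$v$, there is a leaf $\ell\ge w$ such that $\beta(vw)$ lies in every subset of~$\beta_\ell$ that belongs to~$\F$.

If $\vS$ is ordered, a structure tree is \emph{thoroughly ordered} if each~$s_v$ is a separation of least order among those that have no orientation in~$\cl{\beta_v}$.

\section{Tangle-tree duality}\label{sec:duality}

\noindent
For a tree~$T$ let $\vE(T)$ be the set of its oriented edges, and let $\vF_x$ be the set of those that end at the node~$x$. An \emph{$S$-tree} is a pair $(T,\alpha)$ in which $\alpha\colon\vE(T)\to\vS$ satisfies $\alpha(\ev)=\alpha(\ve)^*$ for the two orientations $\ve,\ev$ of each edge. It is \emph{over}~$\F$ if $\alpha(\vF_x)\in\F$ for all nodes~$x$. Here is the conversion theorem.

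\begin{theorem}[{\cite[Theorem~4.4]{BD}}]\label{thm:conversion}
Suppose that $\vS$ has no trivial elements and that $\F\subseteq 2^{\vS}$ consists of stars. For every irreducible $\F$-tree $(T,\beta)$ of~$\vS$ there are an $S$-tree $(T',\alpha)$ over~$\F$ and a map $\gamma\colon V(T')\cup\vE(T')\to V(T)\cup E(T)$ with the following properties:
\begin{enumerate}\itemsep2pt
\item $\gamma$ maps $V(T')$ bijectively to the set of leaves of~$T$;
\item $\gamma$ maps $\vE(T')$ bijectively to~$E(T)$;
\item each edge~$e$ of~$T'$ satisfies $\{\gamma(\ve),\gamma(\ev)\}=E_{v_e}$ for some node~$v_e$ of~$T$, and $e\mapsto v_e$ is injective;
\item if $\ve\in\vF_x$, then $\gamma(x)>v_e$ and the path in~$T$ from $v_e$ to~$\gamma(x)$ starts with~$\gamma(\ve)$;
\item $\alpha=\beta\circ\gamma$ on~$\vE(T')$.
\end{enumerate}
In particular, $\alpha$ and~$\beta$ have the same image.
\end{theorem}

The partial ordering of~$\vS$ enters the proof only through the following observation.%
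\footnote{In the language of $S$-trees this is familiar. Its disjointness part is a local form of \cite[Lemma~2.2]{DO}, which is credited there to~\cite{TreeSets}.}

\begin{lemma}\label{lem:merge}
Suppose that $\vS$ has no trivial elements. Let $\sigma\cup\{\vs\}$ and $\sigma'\cup\{\sv\}$ be stars, where neither $\sigma$ nor~$\sigma'$ contains an orientation of~$s$. Then $\sigma$ and~$\sigma'$ are disjoint, and their union is a star.
\end{lemma}

\begin{proof}
Any $\vr\in\sigma$ and $\vt\in\sigma'$ satisfy $\vr>\sv$ and $\vt>\vs$. Hence $\vr\ne\vt$, as $\vr$ is not trivial, and $\vr>\sv>\tv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conversion}]
For every leaf~$\ell$ of~$T$ choose a star $\sigma_\ell\subseteq\beta_\ell$ in~$\F$. Extend this notation to all nodes~$v$ by
\begin{equation}\label{eq:union}
\sigma_v:=\bigcup_{\ell\in L_v}(\sigma_\ell\cap\beta_v),
\end{equation}
where $L_v$ is the set of leaves $\ell\ge v$. By irreducibility, $\beta(vw)\in\sigma_w$ for every child~$w$ of~$v$. In particular every label lies in a star, so no label is degenerate and every non-leaf has two children.

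We show, by induction from the leaves to the root, that
\[
\text{\emph{$\sigma_v$ is a star, and the union in~\eqref{eq:union} is disjoint.}}
\]
This is clear for leaves. Let $v$ have children $w$ and~$w'$, with $\beta(vw)=\vs$ and $\beta(vw')=\sv$. Put $\sigma:=\sigma_w\cap\beta_v$ and $\sigma':=\sigma_{w'}\cap\beta_v$; these sets contain no orientation of~$s$. By induction, $\sigma_w=\sigma\cup\{\vs\}$ and $\sigma_{w'}=\sigma'\cup\{\sv\}$ are stars, and $\sigma$ and~$\sigma'$ are the disjoint unions of the sets $\sigma_\ell\cap\beta_v$ over $L_w$ and over~$L_{w'}$, respectively. As $\sigma_v=\sigma\cup\sigma'$, Lemma~\ref{lem:merge} completes the induction.

Thus for every edge $f=vw$ of~$T$, with $w$ a child of~$v$, there is \emph{exactly one} leaf $\ell(f)\in L_w$ whose star contains~$\beta(f)$. Take the leaves of~$T$ as the nodes of~$T'$, and let $\gamma$ be the identity on them. For every non-leaf~$v$, with $E_v=\{f,f'\}$ say, join $\ell(f)$ to~$\ell(f')$ by an edge~$e$ and put $v_e:=v$. Let $\gamma$ send the orientation of~$e$ ending at~$\ell(f)$ to~$f$, and the other to~$f'$. Finally, let $\alpha:=\beta\circ\gamma$.

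The edges~$e$ with $v_e\ge v$ form a tree on~$L_v$: inductively they consist of two disjoint trees, one for each child of~$v$, and one edge between these. So $T'$ is a tree, and by construction $(T',\alpha)$ is an $S$-tree satisfying (i)--(v). For each leaf~$\ell$ of~$T$ we have $\gamma(\vF_\ell)=\{\,f:\ell(f)=\ell\,\}$. By the uniqueness of~$\ell(f)$, these are precisely the edges on the path from the root to~$\ell$ whose label lies in~$\sigma_\ell$. Hence $\alpha(\vF_\ell)=\beta_\ell\cap\sigma_\ell=\sigma_\ell\in\F$.
\end{proof}

Unlike the original proof, this one makes no use of the consistency of the sets~$\beta_v$.

\medbreak

In~\cite{BD}, the conversion theorem is combined with the existence and reduction theory for structure trees from~\cite{TSTs} to give a tangle-tree duality theorem. As a complement, let us show that Lemma~\ref{lem:merge} leads there directly.

Let $\vS$ be ordered, and let $\F$ be a set of stars. Call $\F$ \emph{rich} if every consistent orientation~$\tau$ of~$S$ with a subset in~$\F$ has a subset $\sigma\in\F$ such that no $\vs\in\sigma$ and $\vr\in\tau$ satisfy both $\vr<\vs$ and $|r|\le|s|$. Let $\Feff$ be the set of those $\sigma\in\F$ for which no $\vs\in\sigma$ and $\vr\in\cl\sigma$ satisfy both $\vr<\vs$ and $|r|<|s|$. By~\eqref{eq:closure}, the stars supplied by richness lie in~$\Feff$.

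\begin{theorem}[{\cite[Corollary~4.6]{BD}}]\label{thm:duality}
Suppose that $\vS$ is ordered and has no trivial elements, and that $\F\subseteq 2^{\vS}$ is a rich set of stars. Then there is either an $\F$-tangle of~$S$ or an $S$-tree over~$\F$, but not both. In the latter case there is also an $S$-tree over~$\Feff$.
\end{theorem}

\begin{proof}
Given an $S$-tree $(T,\alpha)$ over~$\F$ and an orientation~$\tau$ of~$S$, orient each edge of~$T$ so that its label lies in~$\tau$. At a sink~$x$ we have $\alpha(\vF_x)\subseteq\tau$, so $\tau$ is not a tangle.

Now assume that $S$ has no tangle. Call a star \emph{derivable} if, for some $S$-tree $(T,\alpha)$, it is a disjoint union of possibly empty sets~$\rho_x$, one for each node~$x$, such that $\alpha(\vF_x)\cup\rho_x\in\Feff$ for all~$x$. The stars in~$\Feff$ are derivable, by one-node trees, and we have to derive the empty star. If the two given stars in Lemma~\ref{lem:merge} are derivable, then so is $\sigma\cup\sigma'$. Indeed, take disjoint trees for them, with $\vs\in\rho_x$ in the first and $\sv\in\rho_y$ in the second. Add the edge~$xy$ with $\alpha(y,x):=\vs$ and $\alpha(x,y):=\sv$, and delete $\vs$ from~$\rho_x$ and $\sv$ from~$\rho_y$. The resulting sets are disjoint because $\sigma\cap\sigma'=\emptyset$.

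As in a thoroughly ordered structure tree, we consider the separations by increasing order: let $S=\{s_1,\dots,s_n\}$ with $|s_1|\le\dots\le|s_n|$. We prove the following for $i=n,\dots,0$; the case of $i=0$ derives the empty star.
\begin{quote}
\emph{Every consistent orientation~$\tau$ of $\{s_1,\dots,s_i\}$ includes a derivable star that contains no~$\tau(s_j)$ with $\tau(s_j)>\tau(s_h)$ for some $h<j$.}
\end{quote}
For $i=n$ this holds by richness. Assume it for some $i\ge1$, let $\tau$ be a consistent orientation of $\{s_1,\dots,s_{i-1}\}$, and put $s:=s_i$.

Suppose first that $\tau\cup\{\vs\}$ and $\tau\cup\{\sv\}$ are both consistent, and take a star for each by induction. If one of these lies in~$\tau$, it is as required. Otherwise they have the form $\sigma\cup\{\vs\}$ and $\sigma'\cup\{\sv\}$ with $\sigma,\sigma'\subseteq\tau$, and $\sigma\cup\sigma'$ is as required.

Suppose now that $\tau\cup\{\sv\}$, say, is inconsistent. Then $\vr<\vs$ for some $\vr\in\tau$. If also $\vt<\sv$ for some $\vt\in\tau$, then $\vr<\vs<\tv$, so $\vr=\vt$ by the consistency of~$\tau$; but this makes $\rv$ trivial. Hence $\tau\cup\{\vs\}$ is consistent. Its star omits~$\vs$, since $\vs>\vr$, and is therefore as required for~$\tau$.
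\end{proof}

\section{Trees of tangles}\label{sec:ToT}

\noindent
A \emph{universe} is a separation system~$\vU$ that is a lattice. An order function on~$U$ is \emph{structurally submodular} if all $\vr,\vs\in\vU$ satisfy $|\vr\lor\vs|\le|r|$ or $|\vr\land\vs|\le|s|$. Since $(\vr\land\vs)^*=\rv\lor\sv$, this says that
\[
|\vr\lor\vs|\le|r|\quad\text{or}\quad|\rv\lor\sv|\le|s|.\tag{$\dagger$}
\]
A tangle is \emph{robust} if it has no subset in
\[
\RR(\vU):=\big\{\,\{\vr,\rv\lor\vs,\rv\lor\sv\} : \vr,\vs\in\vU\text{ and }|\rv\lor\vs|,|\rv\lor\sv|<|r|\,\big\}.
\]

A separation \emph{distinguishes} two tangles if both orient it and they do so differently. It distinguishes them \emph{optimally} if it has least order among all such separations. A \emph{tree of the tangles of~$S$} is a nested subset of~$S$ that contains an optimal distinguisher for every two distinct tangles of~$S$. A \emph{tree of the tangles in~$\vS$} is one that does so for every two distinct maximal tangles in~$\vS$.

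\begin{theorem}\label{thm:ToT}
Let $\vU$ be a universe whose order function is injective and structurally submodular, let $S=U_k$ for some $k\in\R$, and let $\F\supseteq\RR(\vU)$. Then the set of all separations that optimally distinguish two $\F$-tangles in~$\vS$ is nested. It is both a tree of the tangles of~$S$ and a tree of the tangles in~$\vS$.
\end{theorem}

For $k$ so large that $S=U$ this gives \cite[Theorem~6.10]{BD}, without its hypothesis that $\F$ is rich and standard for every~$\vS_j$. In \cite[Theorem~6.2]{BD}, a tree of the tangles of~$S$ is moreover located in a thoroughly ordered structure tree, and $\F$ is assumed to be rich and standard so that such a tree exists. We prove this for any given such tree.

\begin{theorem}\label{thm:nodes}
With $\vU$, $S$ and~$\F$ as in Theorem~\ref{thm:ToT}, let $(T,\beta)$ be a thoroughly ordered $\F$-tangle structure tree of~$\vS$. Then $N:=\{\,s_v: v\text{ is a tangle node of }T\,\}$ is a tree of the tangles of~$S$. Its non-degenerate elements are precisely the separations that optimally distinguish two $\F$-tangles of~$S$.%
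\footnote{The word `non-degenerate' is absent from~\cite{BD}, but it is needed, since a tangle node may have just one child. If $\vS=\vU$ has only one element and $\F=\emptyset$, then the root is a tangle node although there is only one tangle. Note that we prove all of~$N$ to be nested, including any degenerate elements.}
\end{theorem}

Let $\vU$, $S$ and~$\F$ be fixed as above. Both theorems will follow from two lemmas about the following separations.

\begin{definition}
A separation $r\in S$ is a \emph{pivot} if there are tangles $\tau\ni\vr$ and $\tau'\ni\rv$ in~$\vS$ that agree on all separations of order~$<|r|$.
\end{definition}

\noindent
As $S=U_k$, such tangles orient every separation in~$U$ of order at most~$|r|$. The non-degenerate pivots are just the optimal distinguishers of pairs of tangles in~$\vS$.

\begin{lemma}\label{lem:corner}
Let $\rv$ be either orientation of a pivot~$r$, and let $s\in U$ cross~$r$. Then $\rv\lor\vs$ or $\rv\lor\sv$ has order~$>|r|$.
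\end{lemma}

\begin{proof}
Suppose not, and let $\tau\ni\vr$ and $\tau'\ni\rv$ show that $r$ is a pivot. The two suprema are nested with~$s$, so neither is an orientation of~$r$. By injectivity, both have order~$<|r|$. They lie in~$\tau'$ by consistency, since they are~$\ge\rv$, and hence also in~$\tau$. So $\tau$ includes $\{\vr,\rv\lor\vs,\rv\lor\sv\}\in\RR(\vU)\subseteq\F$, a contradiction.
\end{proof}

In the language of~\cite{CK}, the lemma says that a pivot forms an entanglement on its own. The next proof is a short form of the corner arguments in~\cite{CK} and \cite[Lemma~6.3]{BD}.

\begin{lemma}\label{lem:nested}
No two pivots cross.
\end{lemma}

\begin{proof}
Suppose that $r$ and~$s$ are crossing pivots, with $|r|\le|s|$. By Lemma~\ref{lem:corner} for the pivot~$s$, we can name their orientations so that $|\rv\lor\sv|>|s|$. Then $|\vr\lor\vs|\le|r|\le|s|$ by~$(\dagger)$. Lemma~\ref{lem:corner}, applied once to~$\vr$ and once to~$\vs$, now gives
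\[
|\vr\lor\sv|>|r|\quad\text{and}\quad|\rv\lor\vs|>|s|.
\]
This contradicts~$(\dagger)$ for the pair $\vr,\sv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ToT}]
The set in question consists of pivots, so it is nested by Lemma~\ref{lem:nested}. If no separation distinguishes two given tangles in~$\vS$, then one of them includes the other. Hence any two distinct maximal tangles in~$\vS$, and in particular any two distinct tangles of~$S$, have a distinguisher, and thus an optimal one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodes}]
For a non-leaf~$v$, every separation of order~$<|s_v|$ has an orientation in~$\cl{\beta_v}$, because $T$ is thoroughly ordered. So by~\eqref{eq:closure},
\begin{equation}\label{eq:agree}
\text{\emph{tangles of~$S$ that include~$\beta_v$ agree on all separations of order~$<|s_v|$.}}
\end{equation}

Let $v$ be a tangle node, and put $s:=s_v$. The tangle leaves above~$v$ provide tangles of~$S$ that include $\beta_v\cup\{\vs\}$ and $\beta_v\cup\{\sv\}$, respectively. By~\eqref{eq:agree}, $s$~is a pivot, and it distinguishes these tangles optimally unless it is degenerate. In particular, $N$~is nested by Lemma~\ref{lem:nested}.

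Conversely, every tangle~$\tau$ of~$S$ defines a path from the root to a leaf~$\ell$, which continues from each non-leaf~$v$ along the edge labelled~$\tau(s_v)$. As $\beta_\ell\subseteq\tau$, the leaf~$\ell$ is not forbidden. So it is a tangle leaf, and $\cl{\beta_\ell}=\tau$ by~\eqref{eq:closure}. The paths of two distinct tangles thus end at distinct tangle leaves, and hence part at a tangle node~$v$. Then $s_v\in N$ distinguishes the two tangles, optimally by~\eqref{eq:agree}. By injectivity they have no other optimal distinguisher.
\end{proof}

\end{document}
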